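\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\A{\mathbf A}
\def\eps{\varepsilon}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Fast Khintchine spectrum on Cantor sets]{The fast Khintchine spectrum on missing digit Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a missing digit Cantor set of dimension $s$. For an increasing $\psi$ with $\psi(n)/n\to\infty$, let $E(\psi)$ be the set of numbers whose partial quotients satisfy $\log a_1+\cdots+\log a_n\sim\psi(n)$, and put $b=\limsup\psi(n+1)/\psi(n)$. We prove that there are absolute constants $s_0<1<b_0$ such that
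$$\dim_H\big(K\cap E(\psi)\big)=s-1+\frac1{1+b}$$
whenever $s\ge s_0$ and $b\le b_0$, with no further condition on the digits or on $\psi$. For the same sets $K$, the points which are singular on average have Hausdorff dimension exactly $s-1/2$.
\end{abstract}

\maketitle

\section{Introduction}
The Gauss map attaches to each irrational $x\in(0,1)$ its partial quotients $a_n(x)$ and its convergents $p_n(x)/q_n(x)$. For almost every $x$, both $\sum_{j\le n}\log a_j$ and $\log q_n$ grow linearly. Faster growth is measured by the sets
$$E(\psi)=\Big\{x:\ \lim_{n\to\infty}\frac1{\psi(n)}\sum_{j=1}^n\log a_j(x)=1\Big\},$$
where $\psi:\N\to\N$ is increasing (not necessarily strictly) and $\psi(n)/n\to\infty$. Extending their work \cite{F1}, Fan, Liao, Wang and Wu \cite{F2} proved that
\begin{equation}\label{flww}
\dim_HE(\psi)=\frac1{1+b},\qquad b=\limsup_{n\to\infty}\frac{\psi(n+1)}{\psi(n)}.
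\end{equation}
All these sets lie in
$$G=\Big\{x:\ \lim_{n\to\infty}\frac{\log q_n(x)}n=\infty\Big\},$$
which has dimension $1/2$ \cite{F1}, as does Good's set $\{x:a_n(x)\to\infty\}$ \cite{Go}. The points of $G$ are the irrationals that are singular on average: the associated geodesic on the modular surface spends a proportion zero of its time in each compact set (see \cite{BKLR}). It is also shown in \cite{F2} that for $\beta>0$,
\begin{equation}\label{jstar}
J^*_\beta=\{x\in G:\ a_{n+1}\ge q_n^\beta\text{ infinitely often}\}\quad\text{has dimension }\frac1{2+\beta}.
\end{equation}

Mahler \cite{Ma} asked how well the points of a Cantor set can be approximated by rationals. Fix a base $g\ge3$ and a set $D\subsetneq\{0,\dots,g-1\}$ with $\#D\ge2$. The corresponding \emph{missing digit set} and its dimension are
$$K=\Big\{\sum_{i\ge1}x_ig^{-i}:\ x_i\in D\Big\},\qquad s=\frac{\log\#D}{\log g}.$$
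B\'enard, He and Zhang \cite{BHZ} proved Khintchine's theorem for the natural measure on $K$. The dimension of Jarn\'ik's sets in $K$ is the subject of a conjecture of Bugeaud and Durand \cite{BuD}. Near the Dirichlet exponent it was confirmed by Yu \cite{Yu} and by Chow, Varj\'u and Yu \cite{CVY} for sets of large Fourier $\ell^1$ dimension, and by He and Liao \cite{HL} for self-similar sets with the open set condition.

Those Jarn\'ik sets have small codimension, and are defined by conditions at a sparse sequence of scales. The sets $E(\psi)$ and $G$ have codimension at least $1/2$, and they constrain the expansion at every scale. Much less is known about their intersections with fractals. The analogous question for singular pairs was raised by Bugeaud, Cheung and Chevallier \cite{BCC}; see also \cite{KP}. Khalil \cite{Kh} obtained a general upper bound, which here reads $\dim_H(K\cap G)\le s/2$. To our knowledge, the exact value was not known for any missing digit set.

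We show that for all missing digit sets of large dimension, the codimensions add.

\begin{thm}\label{t1}
There are absolute constants $s_0<1$ and $b_0>1$ with the following property. Let $K$ be a missing digit set of dimension $s\ge s_0$. Let $\psi$ be increasing, with $\psi(n)/n\to\infty$ and $b=\limsup\psi(n+1)/\psi(n)\le b_0$. Then
$$\dim_H\big(K\cap E(\psi)\big)=s-1+\frac1{1+b}.$$
\end{thm}

\begin{thm}\label{t2}
For the same sets $K$,
$$\dim_H(K\cap G)=\dim_H\{x\in K:\ a_n(x)\to\infty\}=s-\frac12,$$
and $\dim_H(K\cap J^*_\beta)=s-1+\frac1{2+\beta}$ for $0<\beta<b_0-1$.
\end{thm}

\begin{rem}
Theorem \ref{t1} covers every $\psi$ with $\psi(n+1)\sim\psi(n)$, such as $\lfloor n\log (n+2)\rfloor$, $n^2$ or $\lfloor e^{\sqrt n}\rfloor$. The digits are arbitrary, subject to $\#D\ge g^{s_0}$. Some bound on $b$ is needed, since the formula is negative for $b>s/(1-s)$. Our constants are not explicit and are close to $1$. In particular, the middle-third Cantor set is not covered.
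\end{rem}

\begin{rem}
The formula is the one predicted by Furstenberg's transversality principle. For closed sets invariant under two independent integer bases, Shmerkin \cite{Sh} and Wu \cite{Wu} proved the corresponding upper bound. Here we obtain an equality, without translating either set.
\end{rem}

\begin{rem}
The main tool is Proposition \ref{equi}. It says that cylinders with large partial quotients are equidistributed relative to the basic intervals of $K$, with an exponential rate. The cancellation comes from the scheme of Bourgain and Dyatlov \cite{BD}, which goes back to Kaufman \cite{Ka} and was developed for Gibbs measures in \cite{SS}. Our measures are not Gibbs measures, and they are not doubling. Yu \cite{Yu,Yu2} combined Fourier decay with an $\ell^1$ bound for the Cantor measure. We replace that bound by the Cauchy--Schwarz inequality and Poisson summation, so that only the dimension of $K$ matters.
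\end{rem}

\section{Preliminary}
We write $e(x)=e^{2\pi ix}$. Implied constants may depend on $K$, but all exponents are absolute.

A \emph{chart} is a map
$$y(z)=t+\frac{\tau z}{1+\sigma z}\qquad(0\le z\le1),$$
with coordinates $t=t(y)\in\R$, $\tau=\tau(y)\ne0$ and $\sigma=\sigma(y)\in[0,1]$. It satisfies
\begin{equation}\label{diff}
y(z)-y(z')=\tau\Delta_\sigma(z,z'),\qquad \Delta_\sigma(z,z')=\frac{z-z'}{(1+\sigma z)(1+\sigma z')}.
\end{equation}
Note that $|z-z'|/4\le|\Delta_\sigma|\le|z-z'|$, that $\Delta_\sigma$ is $1$-Lipschitz in $z$ and in $z'$, and that $|\partial_\sigma\Delta_\sigma|\le2$.

A letter $a\in\N$ acts by $z\mapsto1/(a+z)$, and a word acts by composition. Thus $w([0,1])$ is the closed cylinder of $w$. If $y$ is a chart, then so is $ya$, with
\begin{equation}\label{letter}
t(ya)=t+\frac\tau{a+\sigma},\qquad\tau(ya)=-\frac\tau{(a+\sigma)^2},\qquad\sigma(ya)=\frac1{a+\sigma}.
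\end{equation}
Let $w^*$ be the reversal of $w$, and $q(w)$ the denominator of $w(0)$. Then
\begin{equation}\label{word}
\sigma(yw)=w^*(\sigma),\qquad|\tau(yw)|=|\tau|Q_\sigma(w)^{-2},\qquad Q_\sigma(w)=q(w)\big(1+\sigma w(0)\big).
\end{equation}

A \emph{random word} $w=(a_1,\dots,a_n)$ has independent letters, where $a_i$ is uniform on $\{A_i,\dots,2A_i-1\}$ for given $A_i\in\N$. The \emph{weight} of the $i$-th letter is $2\log A_i$, and $\|w\|$ denotes the total weight. Weights are not random, and we only cut random words at non-random positions. Each value of $w$ has probability $e^{-\|w\|/2}$, and \eqref{letter} gives
\begin{equation}\label{size}
4^{-n}e^{-\|w\|}\le|\tau(yw)/\tau(y)|\le e^{-\|w\|}.
\end{equation}
We call $w$ \emph{$H$-bounded} if it has at most $H$ letters, each of weight at most $H$. Subwords and reversals inherit this property.

\begin{lem}\label{frost}
Let $w$ be $H$-bounded, $z\in[0,1]$ and $e^{-\|w\|}\le h\le e^{-5H}$. Then $\P(w(z)\in J)\le4h^{1/4}$ for every interval $J$ of length $h$.
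\end{lem}
\begin{proof}
Let $w'$ be the shortest prefix of weight at least $\frac12\log(1/h)$. Each of its values has probability at most $h^{1/4}$. By \eqref{size}, its cylinders have length at least $\frac124^{-H}e^{-H}h^{1/2}\ge h/2$. So $J$ meets at most four of them.
\end{proof}

The next lemma is a form of Bourgain's sum-product theorem \cite{Bo}.

\begin{lem}[{\cite[Proposition 3.2]{BD}}]\label{bour}
There are absolute constants $k_0\in\N$ and $\epsilon_0\in(0,1]$ such that the following holds. Let $|\eta|\ge1$, and let $\mu_1,\dots,\mu_{k_0}$ be measures on $[1/2,1]$ of mass at most $1$, with
$$(\mu_j\times\mu_j)\{|x-x'|\le h\}\le2h^{1/16}\qquad\text{for }|\eta|^{-1}\le h\le|\eta|^{-\epsilon_0}.$$
Then $\big|\int e(\eta x_1\cdots x_{k_0})\,d\mu_1\cdots d\mu_{k_0}\big|\ll|\eta|^{-\epsilon_0}$.
\end{lem}

\begin{lem}\label{vdc}
For each $P\ge1$ there is $c'>0$ with the following property. Let $A^{2/3}\le N\le A$, and let $I\subset[A,2A)$ consist of between $N$ and $2N$ consecutive integers. Then for $\theta\in[0,2]$ and $1\le|\omega|\le A^P$,
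$$\Big|\sum_{a\in I}e\Big(\frac{\omega A^2}{N(a+\theta)}\Big)\Big|\ll_PN|\omega|^{-c'}.$$
\end{lem}
\begin{proof}
We may assume that $A$ is large. The $r$-th derivative of the phase has size $\lambda_r=|\omega|N^{-1}A^{1-r}$. Take the least $r\ge1$ with $\lambda_r\le A^{-1/6}$, so that $r\le P+2$. If $r=1$, the Kusmin--Landau inequality gives $O(N/|\omega|)$. Otherwise $\lambda_r>A^{-7/6}$. With $J=2^{r-1}$, van der Corput's estimate \cite[Theorems 5.9, 5.11, 5.13]{Ti} bounds the sum by
$$O\big(N\lambda_r^{1/(2J-2)}+N^{1-2/J}\lambda_r^{-1/(2J-2)}\big)=O\big(NA^{-1/(12J)}\big).\qedhere$$
\end{proof}

Let $\nu$ be the natural probability measure on $K$, so that $\nu(B(x,\rho))\asymp\rho^s$ for $x\in K$ and $\rho\le1$. Fix a smooth $\phi\ge0$ of integral $1$, supported in $[-1,1]$ and positive on $[-1/2,1/2]$. Put $\nu_k=\nu*(g^k\phi(g^k\,\cdot))$. Then
\begin{equation}\label{nuk}
\nu_k\ll g^{(1-s)k},\qquad\nu_k(x)\gg g^{(1-s)k}\ \text{ if }\operatorname{dist}(x,K)\le g^{-k}/4.
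\end{equation}
The first bound implies that
\begin{equation}\label{l2}
\int_{|\eta|\le Y}|\hat\nu(\eta)|^2\,d\eta\ll Y^{1-s}\qquad(Y\ge1).
\end{equation}
Finally, let $C_k=\{\sum_{0\le i<k}x_ig^i:x_i\in D\}\subset\Z$ and
$$S_kf(x)=g^{(1-s)k}\sum_{c\in C_k}f(g^kx-c).$$
Self-similarity gives $S_k=S_jS_{k-j}$ and $\nu_k=S_j\nu_{k-j}$ for $0\le j\le k$.

\section{An equidistribution estimate}
We first adapt the argument of \cite{BD} to random words. Put $C_0=12k_0+40/\epsilon_0$ and $\kappa=\epsilon_0/64$.

\begin{lem}\label{osc}
Let $H\ge1$ and $m\ge C_0H$. Let $w$ be an $H$-bounded random word with $\|w\|\ge C_0m$, let $y$ be a chart, and put $\bar\tau=|\tau(y)|e^{-\|w\|}$. Suppose that $\Theta:[0,1]\to\R$ satisfies
$$e^m\le\bar\tau|\Theta|\le e^{3m},\qquad\bar\tau|\Theta'|\le e^{3m},$$
and that $\chi:[0,1]\to\mathbb C$ is $B$-Lipschitz, with $|\chi|\le1\le B$. Then
$$\Big|\E\,\chi(\sigma(yw))\,e\big(\tau(yw)\Theta(\sigma(yw))\big)\Big|\ll Be^{-\kappa m}.$$
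\end{lem}
\begin{proof}
We may assume that $m$ is large. Cut $w=u_0v_1u_1\cdots v_{k_0}u_{k_0}$ into factors of weight at least $5m$. Put
$$\sigma_j=u_j^*(0),\qquad Y_j=Q_{\sigma_{j-1}}(v_ju_j)^{-2}.$$
The $\sigma$-coordinate of a chart ending with $u_j$ is within $e^{-5m}$ of $\sigma_j$, and $\log Q_\sigma$ is $1$-Lipschitz in $\sigma$. The sign of $\tau(yw)$ is not random. Hence
$$\tau(yw)\Theta(\sigma(yw))=\eta_0Y_1\cdots Y_{k_0}+O(e^{-2m}),\qquad\chi(\sigma(yw))=\chi(\sigma_{k_0})+O(Be^{-5m}),$$
where $\eta_0$ depends only on $\mathbf u=(u_0,\dots,u_{k_0})$. By \eqref{size}, the phase has modulus between $e^{m/2}$ and $e^{3m}$. Given $\mathbf u$, the variables $Y_j$ are independent.

We show that they are usually not concentrated. Let $Y_j'$ be obtained from $Y_j$ by replacing $v_j$ with an independent copy $v_j'$. Put $\alpha=v_j^*(\sigma_{j-1})$, $\alpha'=v_j'^*(\sigma_{j-1})$ and $x=u_j(0)$. By \eqref{word},
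$$\log(Y_j/Y_j')=c-2\log\frac{1+\alpha x}{1+\alpha'x},$$
where $c,\alpha,\alpha'$ are independent of $x$. The derivative of this expression in $x$ has modulus at least $|\alpha-\alpha'|/2$.

Let $h=e^{-i}$, where $i$ is an integer in $[\epsilon_0m/4,4m]$; note that $i\ge10H$. By Lemma \ref{frost}, $|\alpha-\alpha'|\le h^{1/2}$ with probability $O(h^{1/8})$. Outside this event, the inequality $|\log(Y_j/Y_j')|\le2h$ confines $x$ to an interval of length $8h^{1/2}$, which again has probability $O(h^{1/8})$. Now apply Markov's inequality and sum over $i$ and $j$. Outside a set of $\mathbf u$ of probability $O(e^{-\kappa m})$, we obtain
\begin{equation}\label{noncon}
\P\big(|\log(Y_j/Y_j')|\le2h\ \big|\ \mathbf u\big)\le h^{1/16}\qquad\text{for all these $h$ and all $j$}.
\end{equation}

Fix such a $\mathbf u$. The range of each $Y_j$ meets $O(H)$ dyadic intervals. For each $j$, restrict the law of $Y_j$ to one of them and rescale it to $[1/2,1]$. If none of the resulting measures is zero, the new frequency $\eta$ satisfies $e^{m/2}/2\le|\eta|\le e^{4m}$. So \eqref{noncon} gives the hypothesis of Lemma \ref{bour}. Summing over the $O(m^{k_0})$ choices of intervals yields $O(m^{k_0}e^{-\epsilon_0m/2})$, which is enough.
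\end{proof}

We can now fix the constants. Let
$$c_0=\frac\kappa{40C_0},\qquad\eps=\frac{c_0}{200C_0},\qquad\gamma=\frac{\kappa c_0}{12},$$
and let $c'$ be given by Lemma \ref{vdc} with $P=50/\eps$. Set
\begin{equation}\label{const}
s_0=1-\min\{\gamma,\ c',\ \eps/100\},\qquad b_0=1+\frac{\gamma\eps}{2000}.
\end{equation}
From now on $s\ge s_0$. A random word $w$ is \emph{fine at $T$} if it is $\eps T$-bounded and $\big|\|w\|-T\big|\le\eps T$.

\begin{pro}\label{equi}
Let $y$ be a chart with $|\tau(y)|\le1$, let $k\ge0$, and put $T=\log(g^k|\tau(y)|)$. Let $w$ be fine at $T$, and let $z\in[0,1]$. Let $f$ be smooth and supported in $[-5,5]$, with $\int f=0$. For $\xi,\xi'\in\R$, define a function on charts by $\chi=|\tau|^{i\xi}e^{i\xi'\sigma}$. Then
$$\big|\E\,\chi(yw)\,S_kf(yw(z))\big|\ll(1+|\xi|+|\xi'|)\,\|f\|_{C^{100}}\,|\tau(y)|^{s-1}e^{-\gamma T}.$$
\end{pro}
\begin{proof}
Assume that $\|f\|_{C^{100}}=1$ and that $T$ is large, since the bound is trivial for bounded $T$. Put $B=1+|\xi|+|\xi'|$ and
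$$H=\eps T,\qquad j=k-\Big\lceil\frac{c_0T}{\log g}\Big\rceil,\qquad L=(k-j)\log g,\qquad F=S_{k-j}f.$$
Then $S_kf=S_jF$, the function $F$ is supported in $[-1,2]$, and
\begin{equation}\label{F}
\|F\|_2^2\ll e^{(1-s)L},\qquad|\hat F(\eta)|\le|\hat f(\eta e^{-L})|\ll\min\big\{|\eta|e^{-L},(|\eta|e^{-L})^{-100}\big\}.
\end{equation}

\smallskip
Step i. {\bf Removing the digit restriction.} Write $w=w_1w_2$, where $w_1$ is the shortest prefix of weight at least $T-L$. Then $\|w_2\|\ge L/2$ and
\begin{equation}\label{w1}
e^{-H}\le g^j|\tau(y)|e^{-\|w_1\|}\le1.
\end{equation}
Put $X=g^jyw_1w_2(z)$. For fixed $w_1$, this point stays in an interval of length $1$. So at most five integers $c$ contribute to $\sum_cF(X-c)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\big|\E\,\chi(yw)S_kf(yw(z))\big|^2\le5g^{2(1-s)j}\,\Sigma,
\end{equation}
where
$$\Sigma=\E_{w_1}\sum_{c\in\Z}\big|\E_{w_2}\chi(yw_1w_2)F(X-c)\big|^2 .$$
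Here we have enlarged $C_j$ to $\Z$. Let $w_2'$ be an independent copy of $w_2$, and let $X'$ be the corresponding point. Poisson summation gives
$$\Sigma=\sum_{r\in\Z}\int\hat F(\eta+r)\overline{\hat F(\eta)}\,\Phi_r(\eta)\,d\eta,$$
where
$$\Phi_r(\eta)=\E\,\chi(yw_1w_2)\overline{\chi(yw_1w_2')}\,e\big((\eta+r)X-\eta X'\big).$$
By \eqref{F}, the part of $\Sigma$ where $|\eta|$ or $|\eta+r|$ exceeds $e^{1.1L}$ is $O(e^{-L})$. The part where $r=0$ and $|\eta|\le e^{L/2}$ is $O(e^{-L/2})$.

To treat the rest, write $\zeta=w_2(z)$ and $\zeta'=w_2'(z)$. By \eqref{word}, for a chart $y'$ and a word $v$, the number $\chi(y'v)$ is $|\tau(y')|^{i\xi}$ times a unimodular $O(B)$-Lipschitz function of $\sigma(y')$. In the products below, the powers of $|\tau(y')|$ cancel. What remains is therefore allowed in Lemma \ref{osc}.

\smallskip
Step ii. {\bf The term $r=0$.} Let $e^{L/2}\le|\eta|\le e^{1.1L}$. By Lemma \ref{frost}, we have $|\zeta-\zeta'|\ge e^{-L/20}$ outside an event of probability $O(e^{-L/80})$. Fix such $w_2,w_2'$. By \eqref{diff}, the phase is $\tau(yw_1)\Theta(\sigma(yw_1))$ with $\Theta(\sigma)=\eta g^j\Delta_\sigma(\zeta,\zeta')$. In view of \eqref{w1}, Lemma \ref{osc} applies to $w_1$ with $m=0.4L$. Thus
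$$|\Phi_0(\eta)|\ll Be^{-\kappa L/3}.$$

\smallskip
Step iii. {\bf The terms $r\ne0$.} Let $|\eta|,|\eta+r|\le e^{1.1L}$, and put $M=T/(2C_0)$, so that $L=\kappa M/20+O(1)$. Write $w_1=w_0v$, where $v$ is the shortest suffix of weight at least $M$. Then $\|w_0\|\ge C_0M$, and $\bar\tau=|\tau(y)|e^{-\|w_0\|}$ satisfies $e^{M-H}\le g^j\bar\tau\le e^{M+H}$.

Fix $w_2,w_2'$ and apply the Cauchy--Schwarz inequality to the average over $w_0$. This introduces an independent copy $\tilde v$ of $v$. The new phase is $\tau(yw_0)\Theta(\sigma(yw_0))$, where
$$\Theta(\sigma)=g^j\big[(\eta+r)\Delta_\sigma(v\zeta,\tilde v\zeta)-\eta\Delta_\sigma(v\zeta',\tilde v\zeta')\big].$$
Since $v$ and $\tilde v$ contract by a factor $e^{-M}$,
$$\Theta(\sigma)=g^j\big[r\Delta_\sigma(v\zeta,\tilde v\zeta)+O(e^{1.1L-M})\big].$$
By Lemma \ref{frost}, we have $|v\zeta-\tilde v\zeta|\ge e^{-M/4}$ outside an event of probability $O(e^{-M/16})$. In that case $|\Theta|\ge g^je^{-M/4}/8$, because $|r|\ge1$. Also $|\Theta|,|\Theta'|\le4g^je^{1.1L}$. So Lemma \ref{osc} applies to $w_0$ with $m=M/2$, and
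$$|\Phi_r(\eta)|\ll Be^{-\kappa M/4}\ll Be^{-5L}.$$
There are $O(e^{1.1L})$ values of $r$, and $\int|\hat F(\eta+r)\hat F(\eta)|\,d\eta\le\|F\|_2^2\ll e^L$. These terms therefore contribute $O(Be^{-L})$.

\smallskip
Altogether $\Sigma\ll Be^{(1-s)L-\kappa L/3}$. By \eqref{cs}, the expectation in the statement is
$$\ll Bg^{(1-s)k}e^{-\kappa L/6}\le B|\tau(y)|^{s-1}e^{(1-s)T-2\gamma T}.$$
Since $1-s\le\gamma$, the proof is complete.
\end{proof}

A \emph{pattern} is a sequence $\A=(A_i)_{i\ge1}$ of positive integers. It defines an infinite random word. The continued fraction of this word has a law $\lambda_\A$, whose support is the compact set
$$\Lambda(\A)=\{x:\ A_i\le a_i(x)<2A_i\text{ for all }i\}.$$
We put $T_n=2\sum_{i\le n}\log A_i$ and $\A^{(n)}=(A_{n+1},A_{n+2},\dots)$. A pattern is \emph{fine at $T$} if one of its initial segments is.

\begin{cor}\label{dens}
Suppose that $\A$ is fine at every $T\ge T^*$. For a chart $y$ with $|\tau|\le1$, put $Z^k_\A(y)=\int\nu_k(y(z))\,d\lambda_\A(z)$. Then $Z_\A=\lim_kZ_\A^k$ exists and is continuous in $y$. Moreover, with constants independent of $\A$ and $y$,
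\begin{align}
Z^k_\A(y)&\ll|\tau|^{s-1}e^{(1-s)T^*}&&\text{for all }k,\label{d1}\\
|Z_\A(y)-Z^k_\A(y)|&\ll|\tau|^{s-1}(g^k|\tau|)^{-\gamma}&&\text{if }g^k|\tau|\ge e^{T^*}.\label{d2}
\end{align}
\end{cor}
\begin{proof}
We have $\nu_{k+1}-\nu_k=S_k(\nu_1-\nu_0)$. Condition on the letters after a fine initial segment, and apply Proposition \ref{equi} with $\chi=1$. Summing a geometric series gives \eqref{d2}. The convergence is locally uniform, so the limit is continuous. Finally, \eqref{d1} follows from \eqref{d2} and \eqref{nuk}.
\end{proof}

\begin{lem}\label{tails}
Suppose that $T_n/n\to\infty$ and $b=\limsup T_{n+1}/T_n<1+\eps/2$. Then $\A$ is fine at every large $T$. Moreover $\A^{(n)}$ is fine at every $T\ge T_n^*$, where
$$T_n^*=\Big(\frac{2(b-1)}\eps+o(1)\Big)T_n .$$
\end{lem}
\begin{proof}
Take $\delta>0$ with $b-1+\delta\le\eps/2$. For large $i$ we have $T_{i+1}-T_i\le(b-1+\delta)T_i$ and $i+1\le\delta T_i$. The first assertion follows. For large $n$, the shortest initial segment of $\A^{(n)}$ of weight at least $T$ is $(b-1+\delta)(T_n+T)$-bounded. This number is at most $\eps T$ when $T\ge2(b-1+\delta)T_n/\eps$.
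\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}
For $1\le b\le b_0$, put
$$t_b=s-1+\frac1{1+b},\qquad G(b)=\Big\{x\in G:\ \limsup_{n\to\infty}\frac{\log q_{n+1}}{\log q_n}\ge b\Big\}.$$
Both theorems will follow from the next two propositions.

\begin{pro}\label{low}
There is an integer $n_0$, depending only on $K$, with the following property. If a pattern $\A$ satisfies $T_n/n\to\infty$ and $\limsup T_{n+1}/T_n=b\le b_0$, then some word $u$ of length $n_0$ satisfies
$$\dim_H\big(K\cap u(\Lambda(\A))\big)\ge t_b.$$
\end{pro}

\begin{pro}\label{up}
For $1\le b\le b_0$, we have $\dim_H(K\cap G(b))\le t_b$.
\end{pro}

$\bullet$ {\sc Lower bound.} We prove Proposition \ref{low} by building an intersection measure.

\medskip
Step i. {\bf The initial word.} Write $Z=Z_\A$. We look for $u$ with $Z(u)>0$. Since $\nu_k=S_j\nu_{k-j}$,
\begin{equation}\label{scale}
Z(y)\ge g^{(1-s)j}Z(g^jy-c)\qquad\text{for }c\in C_j,\ g^j|\tau(y)|\le1.
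\end{equation}
The number $r=\min K$ is rational and lies in $[0,1)$. Let $u'$ be a word of even length, possibly empty, with $u'(0)=r$. Put $\tau_0=\tau(u')>0$ and $\sigma_0=\sigma(u')$. Let $n_0$ be the length of $u'$ plus one. We shall take $u=u'a$ with $a$ large. By \eqref{letter}, $a=\Psi(t(u))$, where
$$\Psi(x)=\frac{\tau_0}{x-r}-\sigma_0,\qquad\text{and}\qquad\tau(u)=-\frac{(t(u)-r)^2}{\tau_0},\quad\sigma(u)=\frac1{a+\sigma_0}.$$

Choose $\rho>0$ such that $r+\rho\in K$ and $\theta=\rho^2/\tau_0$ is irrational and less than $1$. For fixed $\tau$ and $\sigma$, each $Z^k_\A$ has integral $1$ in $t$, and hence so does $Z$. Thus $Z$ is positive near some chart with coordinates $(t_*,-\theta,0)$.

The numbers $c/\theta$, $c\in C_J$, become equidistributed modulo $1$ as $J\to\infty$. Indeed, their $h$-th Weyl sum is
$$\prod_{i<J}\frac1{\#D}\sum_{x\in D}e(hxg^i/\theta).$$
For $h\ne0$ and distinct $x,x'\in D$, the number $h(x-x')g^i/\theta$ is at distance at least $1/(2g)$ from $\Z$ for infinitely many $i$. So the product tends to $0$. Given $\delta>0$, fix $J$ such that these numbers are $\delta$-dense modulo $1$.

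The points $x_i=r+g^{-i}\rho$ belong to $K$. Choose $c_i\in g^JC_{2i-J}$ with $g^{2i}x_i\in[c_i,c_i+g^J]$. We have $\Psi'(x_i)=-g^{2i}/\theta$, and $\Psi''=O(g^{3i})$ near $x_i$. Hence, as $i\to\infty$,
$$\Psi\big(g^{-2i}(c_i+c+t_*)\big)=\Psi\big(g^{-2i}(c_i+t_*)\big)-c/\theta+o(1)\qquad(c\in C_J).$$
For some $c$, this is within $2\delta$ of an integer $a$. With $u=u'a$, the chart $g^{2i}u-(c_i+c)$ has coordinates $(t_*+O(\delta),-\theta+o(1),o(1))$. Since $c_i+c\in C_{2i}$, \eqref{scale} gives $Z(u)>0$ when $\delta$ is small and $i$ is large.

We fix this $u$. For the rest of the proof of Proposition \ref{low}, constants may depend on $u$ and $\A$.

\medskip
Step ii. {\bf The measure and a first estimate.} Let $\mu$ be a weak limit of the measures $\nu_k\cdot u_*\lambda_\A$. It has mass $Z(u)>0$ and is carried by $K\cap u(\Lambda(\A))$. For a word $w$ of length $n$ allowed by $\A$, we call the cylinder of $uw$ a \emph{cylinder of order $n$}. Its length is $e^{-T_n+o(T_n)}$, and it is both open and closed relative to $u(\Lambda(\A))$. By Lemma \ref{tails} and \eqref{d1}, its mass is
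\begin{equation}\label{cyl}
e^{-T_n/2}Z_{\A^{(n)}}(uw)\le\exp\big(-T_n/2+(1-s)(T_n+T_n^*)+o(T_n)\big).
\end{equation}

Fix a large $n$ and write
$$A=A_{n+1},\qquad l=\log A,\qquad l_*=\frac{b-1}2T_n.$$
Then $T_{n+1}=T_n+2l$ and $l\le l_*+o(T_n)$. Let $B$ be a ball of radius $e^{-R}$, where $R=T_n+l+d$ and $0\le d\le l$. The set $K\cap B$ meets at most $e^{s(T_{n+1}-R)+o(T_n)}$ cylinders of order $n+1$. So \eqref{cyl} gives
\begin{equation}\label{crude}
\log\mu(B)\le\frac{T_{n+1}}2-sR+(1-s)T_{n+1}^*+o(T_n).
\end{equation}
A direct calculation shows that
\begin{equation}\label{slack}
\frac{T_{n+1}}2-sR=-t_bR-\frac{bd+l_*-l}{1+b},
\end{equation}
and \eqref{const} gives $(1-s)T^*_{n+1}\le l_*/20+o(T_n)$. Therefore
\begin{equation}\label{goal}
\log\mu(B)\le-t_bR+o(T_n)
\end{equation}
whenever $b=1$, or $l\le l_*/2$, or $d\ge l/4$. There remains the case
\begin{equation}\label{hard}
b>1,\qquad l>l_*/2,\qquad d<l/4.
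\end{equation}
Here the term $(1-s)T^*_{n+1}$ is too costly. We shall remove it for most balls.

\medskip
Step iii. {\bf A second moment.} Assume \eqref{hard}, with $d$ an integer. Put $N=\lfloor Ae^{-d}\rfloor$, and split $[A,2A)\cap\Z$ into intervals $I$ containing between $N$ and $2N$ integers. The \emph{piece} $(w,I)$ is the union of the cylinders of $uwa$, $a\in I$. Let $j$ be the largest integer with $g^j\le e^R/2$, and put
$$k=j+\Big\lceil\frac{20l}{\eps\log g}\Big\rceil,\qquad Y=Y(w,I)=\E_z\,\nu_k(uw(z)).$$
Here $z$ has the law $\lambda_{\A^{(n)}}$, conditioned on its first letter lying in $I$.

For $a\in I$ we have $\log(g^k|\tau(uwa)|)\ge18l/\eps\ge T^*_{n+1}$. We also have $T_{n+1}-R\le l$ and $1-s\le\gamma$. Hence \eqref{d2} gives
\begin{equation}\label{piece}
\mu(w,I)\le e^{-T_n/2}\,\frac{\#I}A\,\big(Y+e^{(1-s)R+o(T_n)}\big).
\end{equation}
Choose $w$ at random, and choose $I$ with probability $\#I/A$. We claim that
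\begin{equation}\label{second}
\E\,Y^2\le e^{(1-s)R+o(T_n)}.
\end{equation}

Let $z_0$ be an independent copy of $z$, and write $\tau=\tau(uw)$ and $\sigma=\sigma(uw)$. By \eqref{diff}, $Y=S_jh(uw(z_0))$, where
$$h(t)=\E_z\,\nu_{k-j}\big(t+g^j\tau\Delta_\sigma(z,z_0)\big).$$
Since $|z-z_0|\le2N/A^2$, the shift is at most $1$, and $h$ is supported in $[-2,3]$. Thus
\begin{equation}\label{Y2}
Y^2\le6g^{(1-s)j}S_j(h^2)(uw(z_0)).
\end{equation}

First we bound $\int h^2$. We have
$$|\hat h(\eta)|=|\hat\nu(\eta)|\,|\hat\phi(\eta g^{j-k})|\,\big|\E_z\,e(\eta g^j\tau\Delta_\sigma(z,z_0))\big|.$$
Write $z=1/(a+z')$. Up to an additive constant, the phase is $\eta g^j\tau/(a+z'+\sigma)$. For fixed $z'$, this has the form in Lemma \ref{vdc}, with $\omega=\eta g^j\tau N/A^2$ and $e^{-o(T_n)}|\eta|\le|\omega|\le|\eta|$. The range $|\eta|>A^{50/\eps}$ contributes $O(1)$, by the decay of $\hat\phi$. Using \eqref{l2} and $1-s\le c'$, we get
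\begin{equation}\label{h2}
\int h^2\le e^{o(T_n)}\int|\hat\nu(\eta)|^2(1+|\eta|)^{-2c'}\,d\eta+O(1)\le e^{o(T_n)},
\end{equation}
uniformly in $w$, $I$ and $z_0$.

Now write $h^2=(\int h^2)\nu_0+f$, so that $\int f=0$. By \eqref{h2} and \eqref{d1}, the first summand contributes at most
$$e^{o(T_n)}\,\E\,\nu_j(uw(z_0))=e^{o(T_n)}Z_\A^j(u)\le e^{o(T_n)}$$
to $\E\,S_j(h^2)(uw(z_0))$.

For the second summand, fix $I$ and $z_0$. The function $f$ depends on $w$ only through $\sigma$ and $\vartheta=\log|\tau|$, and $\vartheta$ ranges over an interval of length $O(n)$. Define $f(t,\vartheta,\sigma)$ by the same formulas on the $1/2$-neighbourhood of the range of $(\vartheta,\sigma)$. Multiply it by a smooth cutoff in $(\vartheta,\sigma)$ which equals $1$ on that range. The result vanishes for $|t|\ge5$, has mean zero in $t$, and has $C^{104}$ norm
$$\ll g^{106(k-j)}\ll A^{2120/\eps}.$$
Fourier inversion in $(\vartheta,\sigma)$ therefore gives
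$$f=\iint f_{\xi,\xi'}(t)\,|\tau|^{i\xi}e^{i\xi'\sigma}\,d\xi\,d\xi',\qquad\|f_{\xi,\xi'}\|_{C^{100}}\ll\frac{nA^{2120/\eps}}{(1+|\xi|+|\xi'|)^4},$$
where each $f_{\xi,\xi'}$ has mean zero and is supported in $[-5,5]$.

Put $T=\log(g^j|\tau(u)|)=R+O(1)$. The word $w$ is fine at $T$, because $n=o(T)$ and $b-1\le\eps/4$. Proposition \ref{equi} now yields
$$\big|\E_w\,S_jf(uw(z_0))\big|\ll nA^{2120/\eps}e^{-\gamma T_n}\ll1.$$
The last bound follows from $l\le l_*+o(T_n)$ and the choice of $b_0$. Together with \eqref{Y2}, this proves \eqref{second}.

\medskip
Step iv. {\bf Conclusion.} Fix $\delta>0$, and call a piece \emph{heavy} if $Y>e^{(1-s)R+\delta T_n}$. By \eqref{piece} and \eqref{second}, the heavy pieces with given $(n,d)$ have total mass at most $e^{-\delta T_n+o(T_n)}$. This is summable over all $(n,d)$. Delete the heavy pieces with $n$ sufficiently large, and let $\mu'\ne0$ be the restriction of $\mu$ to what remains.

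In the case \eqref{hard}, round $d$ down to an integer. A ball of radius $e^{-R}$ meets at most $e^{o(T_n)}$ pieces, since these have disjoint interiors and length at least $e^{-R-o(T_n)}$. By \eqref{piece}, a piece that is not heavy has mass at most
$$\exp\big(T_{n+1}/2-sR+\delta T_n+o(T_n)\big).$$
Combining this with \eqref{slack} and \eqref{goal}, we obtain, for all $T_n+l\le R\le T_{n+1}$,
\begin{equation}\label{final}
\log\mu'(B)\le-t_bR+\delta T_n+o(T_n).
\end{equation}

Finally, let $T_n\le R\le T_n+l$. Then $B$ meets at most $e^{o(T_n)}$ cylinders of order $n$. In each of them, the support of $\mu'$ lies in a ball of radius $e^{-T_n-l}$. So \eqref{final} for the value $T_n+l$ implies \eqref{final} for $R$.

By the mass distribution principle, the support of $\mu'$ has dimension at least $t_b-\delta$. Letting $\delta\to0$ proves Proposition \ref{low}.\hfill$\Box$

\medskip
$\bullet$ {\sc Upper bound.} We prove Proposition \ref{up}. The points of $G(1+\eps/2)$, defined by the same formula, belong to $J^*_\beta$ for every $\beta<\eps/2$. By \eqref{jstar} and \eqref{const}, they form a set of dimension at most $1/(2+\eps/2)\le t_b$. We discard them.

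To each remaining $x\in G(b)$, attach the pattern in which $A_i$ is the largest power of $2$ not exceeding $a_i(x)$. Then $T_n=2\log q_n+O(n)$, so Lemma \ref{tails} applies. By countable stability, it suffices to treat the set $G'$ of those $x$ whose pattern is fine at every $T\ge T^*$, for a fixed $T^*$.

Fix $0<\delta<1/2$ and a small $\eta>0$. Call $(A_1,\dots,A_{n+1})$ \emph{admissible} if it begins the pattern of a point of $G'$ and
$$T_{n+1}\ge(b-\delta)T_n,\qquad n+1\le\eta T_{n+1}.$$
Every $x\in G'$ has infinitely many admissible initial segments. For each of them,
$$|x-p_n/q_n|\le q_n^{-2}A_{n+1}^{-1}\le\rho:=e^{-(T_n+T_{n+1})/2}.$$

Fix an admissible segment, and extend it to the pattern $\A$ of a point of $G'$. Let $W$ be the number of words $w$ of length $n$, allowed by $\A$, for which $\operatorname{dist}(w(0),K)\le\rho$. For such a word, the set $w(\Lambda(\A^{(n)}))$ lies within $2\rho$ of $K$ and has $\lambda_\A$-measure $e^{-T_n/2}$. Choose $k$ with $8\rho\le g^{-k}<8g\rho$. By \eqref{nuk}, and by \eqref{d1} for the identity chart,
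$$We^{-T_n/2}\rho^{s-1}\ll\int\nu_k\,d\lambda_\A\ll_{T^*}1.$$
Since $e^{T_n/2}\le\rho^{-1/(1+b-\delta)}$, it follows that
$$W\rho^t\ll\rho^\delta\le e^{-\delta T_{n+1}/2},\qquad\text{where }t=s-1+\frac1{1+b-\delta}+\delta .$$

The number of admissible segments with $e^{T_{n+1}/2}=2^m$ is at most
$$\sum_{r\le2\eta m}\binom{m+r}r\ll2^{\delta m/2},$$
provided that $\eta$ is small enough in terms of $\delta$. Hence the $t$-th powers of the radii of all the balls $B(w(0),\rho)$ have a finite sum. Each point of $K\cap G'$ lies in infinitely many of these balls, so $\dim_H(K\cap G')\le t$. Let $\delta\to0$.\hfill$\Box$

\medskip
\begin{proof}[Proof of Theorem \ref{t1}]
On $E(\psi)$ we have $\log q_n\sim\psi(n)$. Thus $E(\psi)\subset G(b)$, and Proposition \ref{up} gives the upper bound. For the lower bound, take
$$A_i=\big\lceil e^{\psi(n_0+i)-\psi(n_0+i-1)}\big\rceil.$$
Then $T_n=2\psi(n_0+n)+O(n)$, and $u(\Lambda(\A))\subset E(\psi)$ for every word $u$ of length $n_0$. Proposition \ref{low} applies.
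\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We have $\{a_n\to\infty\}\subset G=G(1)$ and $J^*_\beta\subset G(1+\beta)$, which gives the upper bounds. Proposition \ref{low} with $A_i=i$ gives the lower bound $s-1/2$. If $1+\beta<b\le b_0$ and $\psi(n)=\lfloor b^n\rfloor$, then $E(\psi)\subset J_\beta^*$. Apply Theorem \ref{t1} and let $b$ decrease to $1+\beta$.
\end{proof}

\smallskip
\noindent{\it Final remark}: For every missing digit set, the proof of Proposition \ref{equi} saves a factor $e^{-2\gamma T}$ over the trivial bound. Enlarging $C_j$ to $\Z$ in \eqref{cs} costs up to $e^{(1-s)T}$, and this is the main reason why $s$ must be close to $1$. We expect that $\dim_H(K\cap E(\psi))=s-1/2$ whenever $s>1/2$ and $b=1$. Proving this, for example for the middle-third Cantor set, seems to require a way of keeping the digit restriction in that step.

\end{document}
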